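\documentclass{amsart}
\usepackage{amssymb, amsmath}
\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}

\begin{document}
\title[Sums of squares prime to $p$]{Sums of squares prime to $p$: a short proof of the theorem of Kim and Oh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$, let $S(p)$ be the least number of squares prime to $p$ that suffice to represent all positive integers. Kim and Oh showed that $S(p)$ equals $10$, $6$, $5$ for $p=2$, $3$, $5$ and equals $4$ for all other primes, and that $79$ is the only integer needing five squares when $p=5$. We deduce all of this from the classical three-square theorem by a short descent. The proof uses no mass formula, no modular forms, and no machine computation.
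\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent any positive integer. Many refinements ask what happens when some squares are forbidden. Dubouis \cite{du} determined the sums of $k$ nonzero squares for each $k\ge4$. Sun \cite{sun} proved that every integer $3n+4$ with $n\ge1$ is a sum of four squares prime to $3$, one of them even. More recently, Chae et al.\ \cite{chae} treated the case in which a single square is forbidden.

This article concerns the case in which all multiples of a prime $p$ are forbidden. For a positive integer $n$, let $s_p(n)$ be the least $k$ for which
$$
n=x_1^2+\cdots+x_k^2, \qquad p\nmid x_1\cdots x_k,
$$
is solvable in integers, and put $S(p)=\sup_n s_p(n)$. Kim and Oh \cite{ko} proved that
$$
S(2)=10,\qquad S(3)=6,\qquad S(5)=5,\qquad S(p)=4\quad (p\ge7),
$$
and that $s_5(n)\le4$ for every $n\ne79$. We give a short proof of their whole result.

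For $p\ge5$, the proof in \cite{ko}, which is the only earlier one we know, has two parts. When $p\mid n$, it uses several ternary quadratic forms, the Minkowski--Siegel formula, and, for Ramanujan's form $x^2+y^2+10z^2$, the Shimura lift and Deligne's bound. When $p\nmid n$, it subtracts a square $x^2$ so that $m=n-x^2$ is $2$ modulo $3$ or $0$ modulo $9$, and then adjusts a representation of $m$ as a sum of three squares by the map
\begin{equation}\label{tau}
\tau(a,b,c)=\tfrac13(-a+2b+2c,\ 2a-b+2c,\ 2a+2b-c).
\end{equation}
That step assumes $\left(\frac mp\right)\ne0,\left(\frac5p\right)$. As a result, $x$ is sought in a range that grows with $p$, and the integers below $(10p)^2$ or $(16p)^2$ are checked by computation for each prime $5\le p\le71$.

We keep from \cite{ko} the subtraction of a square, the two congruence classes for $m$, and the use of $\tau$ together with changes of sign. The new point is Theorem \ref{three}: for $p\ge7$, no condition on $m$ modulo $p$ is needed. Multiples of $p$ therefore require no separate treatment, and $x$ can be read from a small table. For all primes $p\ge5$ together, only seven integers are left over, and $79$ is one of them.

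That $\tau$ preserves $a^2+b^2+c^2$ is a case of an identity of R\'ealis (see \cite[Remark 2.2]{sun}). Our descent compares $\tau(a,b,c)$ with $\tau(-a,b,c)$, as was done in \cite[Proposition 3.5]{chae} to avoid one prescribed value. It replaces a longer $3$-adic argument in the proof of \cite[Theorem 4.2]{ko}. Passing between representations by rational rotations is also familiar from Linnik's method (see \cite{emv}).

Apart from unique factorization in $\z[i]$, the only result we quote is the three-square theorem of Legendre and Gauss, in its classical primitive form (see \cite[Art.~291]{ga} or \cite{di}).

\begin{thm}\label{gauss}
Every positive integer $m\not\equiv0,4,7\pmod8$ can be written as $a^2+b^2+c^2$ with $a,b,c\in\z$ and $\gcd(a,b,c)=1$.
\end{thm}

We write $\ord_3(a)$ for the exponent of $3$ in a nonzero integer $a$. Three immediate facts will be used throughout.
\begin{itemize}
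\item[(A)] If $p$ is odd, then $s_p(4n)\le s_p(n)$.
\item[(B)] If $4\nmid n$ and $x,y$ have opposite parity, then at least one of $n-x^2$ and $n-y^2$ is $1$ or $2$ modulo $4$.
\item[(C)] If $n\equiv7\pmod8$, then $s_p(n)\ge4$.
\end{itemize}

\section{A sum of squares prime to $2$ or to $3$}

Both cases follow quickly from Theorem \ref{gauss}. The argument for $p=2$ is that of \cite{ko}, included for completeness.

\begin{prop}\label{p2}
We have $S(2)=10$.
\end{prop}

\begin{proof}
The integers $1$ and $2$ are sums of ones. From any $n\ge3$ we can subtract at most seven ones to reach a positive integer that is $3$ modulo $8$. The latter is a sum of three squares, necessarily odd, so $s_2(n)\le10$. On the other hand, $s_2(42)\equiv42\equiv2\pmod 8$, and $42$ is not a sum of two squares. Hence $s_2(42)=10$.
\end{proof}

\begin{prop}\label{p3}
We have $S(3)=6$.
\end{prop}

\begin{proof}
An integer $n\le12$ is a sum of at most five terms equal to $1$ or $4$. By (A), it remains to consider $n>12$ with $4\nmid n$. Take $j\in\{0,1,2\}$ with $j\equiv n-1\pmod3$. By (B), there is an $x\in\{1,2\}$ such that $m=n-4j-x^2$ is $1$ or $2$ modulo $4$. Then $m$ is a positive multiple of $3$. Write $m=a^2+b^2+c^2$ as in Theorem \ref{gauss}. The number of terms prime to $3$ is positive and divisible by $3$, so $3\nmid abc$. Thus $s_3(n)\le j+4\le6$. Finally, $s_3(15)\equiv15\equiv0\pmod3$, so $s_3(15)=6$ by (C).
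\end{proof}

\section{When three squares are enough}

From now on, $p\ge5$ is a prime. Put
$$
F(b,c)=(b+c)(2c-b)(2b-c).
$$

\begin{lem}\label{sign}
Let $b,c$ be integers, not both divisible by $p$. If $p$ divides both $F(b,c)$ and $F(b,-c)$, then $p=5$ and $5\mid b^2+c^2$.
\end{lem}

\begin{proof}
Since $F(b,0)=-2b^3$, we have $p\nmid c$. Let $t=b/c\in\mathbb F_p$. Then $t$ and $-t$ are distinct elements of $\{-1,2,\frac12\}$ with sum zero. As $-1+2$ and $-1+\frac12$ are nonzero, we get $\{t,-t\}=\{2,\frac12\}$ and $2+\frac12=0$. Hence $p=5$ and $t^2+1=0$.
\end{proof}

\begin{thm}\label{three}
Let $m$ be a positive integer such that
\begin{itemize}
\item[(i)] $m\not\equiv0,4,7\pmod8$;
\item[(ii)] $m\equiv2\pmod3$ or $m\equiv0\pmod9$;
\item[(iii)] $5\nmid m$ in case $p=5$.
\end{itemize}
Then $s_p(m)\le3$.
\end{thm}

\begin{proof}
The set
$$
X=\{(a,b,c)\in\z^3\setminus p\z^3 : a^2+b^2+c^2=m\}
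$$
is nonempty by Theorem \ref{gauss}, and it is stable under permutations and sign changes of the coordinates. Suppose that $s_p(m)>3$. Then every vector in $X$ has a nonzero coordinate divisible by $p$.

The map $\tau$ in \eqref{tau} is the half-turn about the axis $(1,1,1)$, so it preserves length and is its own inverse. Let $v=(a,b,c)\in X$ satisfy $3\mid a+b+c$. Then $\tau v$ is integral. Moreover $\tau v\notin p\z^3$, since the integral matrix $3\tau$ sends it to $3v$. Thus $\tau v\in X$, and so some coordinate of $\tau v$ is divisible by $p$. If $p\mid a$, this means that $p\mid F(b,c)$, because
$$
3\tau v\equiv\bigl(2(b+c),\ 2c-b,\ 2b-c\bigr)\pmod p.
$$
If also $3\mid c$, the same reasoning applies to $(a,b,-c)$ and gives $p\mid F(b,-c)$. Lemma \ref{sign} then yields $p=5$ and $5\mid m$, contrary to (iii). By the symmetry between $b$ and $c$, we have proved that
\begin{equation}\label{key}
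(a,b,c)\in X,\quad p\mid a,\quad 3\mid a+b+c\qquad\Longrightarrow\qquad 3\nmid bc.
\end{equation}

First, let $9\mid m$. Since $m/9\equiv m\pmod8$, Theorem \ref{gauss} applied to $m/9$ shows that $X$ contains a vector of $3\z^3$. After a permutation of its coordinates, this vector contradicts \eqref{key}.

Next, let $m\equiv2\pmod3$. Among all $(a,b,c)\in X$ in which $a$ is a nonzero multiple of $p$, choose one with $e=\ord_3(a)$ minimal. Exactly one of $a,b,c$ is divisible by $3$, so after a sign change we have $3\mid a+b+c$. By \eqref{key}, the coordinate divisible by $3$ is $a$. Hence $3\mid -a+b+c$ as well, and both $u=\tau(a,b,c)$ and $u'=\tau(-a,b,c)$ lie in $X$. Their difference is
$$
u-u'=\frac{2a}{3}\,(-1,2,2),
$$
each coordinate of which is divisible by $p$ but not by $3^e$. Choose $j$ with $p\mid u_j$. Then $u_j$ and $u_j'$ are both multiples of $p$, and at least one of them is not divisible by $3^e$. That one is nonzero, and moving it to the first coordinate contradicts the minimality of $e$.
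\end{proof}

\begin{rmk}
Up to order and signs, $35=1^2+3^2+5^2$ and $78=2^2+5^2+7^2$ are the only representations of these integers by three squares. So (iii) cannot be dropped, and $9$ cannot be replaced by $3$ in (ii).
\end{rmk}

\section{When a fourth square is added}

Given $n$, we look for an integer $x$ prime to $p$ such that Theorem \ref{three} applies to $m=n-x^2$. This gives $s_p(n)\le4$. The following table offers two candidates for $x$, according to the residue class of $n$.
$$
\begin{array}{c|ccccc}
n & 0 \bmod 3 & 2\bmod 3 & 1\bmod 9 & 4\bmod 9 & 7\bmod 9\\ \hline
p\ge11 & 1,\ 2 & 3,\ 6 & 1,\ 8 & 2,\ 7 & 4,\ 5\\
p=7 & 1,\ 2 & 3,\ 6 & 1,\ 8 & 2,\ 11 & 4,\ 5\\
p=5 & 1,\ 2 & 3,\ 6 & 1,\ 17 & 2,\ 11 & 13,\ 14
\end{array}
$$
Every candidate is prime to $p$. We have $m\equiv2\pmod3$ in the first two columns and $9\mid m$ in the last three, so (ii) always holds. It remains to secure (i), (iii), and $x^2<n$.

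\begin{prop}\label{p7}
If $p\ge7$, then $s_p(n)\le4$ for every positive integer $n$.
\end{prop}

\begin{proof}
By (A) we may suppose that $4\nmid n$, and by Lagrange's theorem that $n\ge p^2$. The two candidates have opposite parity. Using (B), let $x$ be the least candidate for which $n-x^2$ is $1$ or $2$ modulo $4$. Then (i) holds, and (iii) is vacuous.

The inequality $x^2<n$ is clear if $x<p$, which leaves only $p=7$ with $x=8$ or $11$. If $x=8$, then the candidate $1$ was rejected, so $n\equiv1\pmod4$. Hence $n\equiv1\pmod{36}$, and $n\ge49$ forces $n\ge73>x^2$. If $x=11$, then the candidate $2$ was rejected, so $n\equiv3\pmod4$. Hence $n\equiv31\pmod{36}$, and $n>x^2$ except for
\[
67=8^2+1^2+1^2+1^2\quad\text{and}\quad 103=10^2+1^2+1^2+1^2.\qedhere
\]
\end{proof}

For $p=5$, the choice between the two candidates is needed for (iii). We therefore first reduce to one class modulo $8$. The next lemma is a special case of \cite[Lemma 3.2]{ko}, and we prove it in full by the same idea.

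\begin{lem}\label{five}
If $n\not\equiv0,4,7\pmod8$ is a positive integer, then $s_5(n)\le4$.
\end{lem}

\begin{proof}
Write $n=a^2+b^2+c^2$ with $\gcd(a,b,c)=1$. At most two of the terms are divisible by $5$, so the sum of those terms is $|z|^2$ for some $z\in5\z[i]$. If $z=0$, we are done. Otherwise, write $z=(2-i)^kw$ with $(2-i)\nmid w$, and put $r+si=(2+i)^kw$. This number is not divisible by the prime $2-i$, so $5$ does not divide both $r$ and $s$. Since $r^2+s^2=|z|^2$ is a multiple of $5$, it divides neither. Replacing $|z|^2$ by $r^2+s^2$, and keeping the at most two other terms, proves the lemma.
\end{proof}

\begin{prop}\label{p5}
We have $s_5(n)\le4$ for every positive integer $n\ne79$, and $s_5(79)=5$.
\end{prop}

\begin{proof}
Since $4\cdot79=17^2+3^2+3^2+3^2$, fact (A) reduces the first assertion to integers $n\ne79$ with $4\nmid n$. By Lemma \ref{five}, we may then suppose that $n\equiv7\pmod8$.

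No candidate in the last row of the table is divisible by $4$, so $n-x^2\equiv3$ or $6\pmod8$ and (i) holds. In each pair the two squares are incongruent modulo $5$, so at least one candidate satisfies (iii). Let $x$ be the least such candidate. We check that $x^2<n$.

In the first four columns, $n$ is at least $15$, $23$, $55$, $31$, respectively, which exceeds the square of the smaller candidate. The larger candidate is used only if $n$ is congruent to that square modulo $5$, that is, only if $n$ lies in the class
$$
111\bmod120,\qquad 119\bmod120,\qquad 271\bmod360,\qquad 319\bmod360,
$$
respectively. The corresponding values of $x^2$ are $4$, $36$, $289$, $121$, so $x^2<n$ unless $n=271$. In the last column $n\equiv7\pmod{72}$, so $n>14^2$ unless $n=7$, $79$, or $151$. The first assertion now follows from
$$
7=2^2+1^2+1^2+1^2,\quad 151=7^2+7^2+7^2+2^2,\quad 271=13^2+7^2+7^2+2^2.
$$

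By (C), $s_5(79)\ge4$. Suppose that $79$ is a sum of four squares prime to $5$. Each is $\pm1$ modulo $5$ and their sum is $4$ modulo $5$, so each is $1$ modulo $5$ and lies in $\{1,16,36\}$. As $79\equiv3\pmod4$, three of them are odd. The fourth must then be $76$, which is impossible. Since $79=7^2+4^2+3^2+2^2+1^2$, we get $s_5(79)=5$.
\end{proof}

Propositions \ref{p2}, \ref{p3}, \ref{p7}, and \ref{p5}, with the lower bound (C), give the theorem of Kim and Oh.

\begin{thm}
We have $S(2)=10$, $S(3)=6$, $S(5)=5$, and $S(p)=4$ for all primes $p\ge7$. Moreover, $79$ is the only positive integer that cannot be written with at most four squares prime to $5$.
\end{thm}

\end{document}
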